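\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\TE}{\mathcal{T}^{\mathrm{Even}}}
\newcommand{\TO}{\mathcal{T}^{\mathrm{Odd}}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Balance}{\mathsf{Balance}}
\newcommand{\Compress}{\mathsf{Compress}}
\newcommand{\InPlace}{\mathsf{InPlace}}

\title{Polynomial-Time Symbolic Algorithms\\
for Parity Games and Nested Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
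A set-based symbolic algorithm is given that solves parity games with $n$
vertices in polynomial time, using $O(\lg^6 n)$ set variables and $O(\lg n)$
bits of conventional space. Earlier algorithms that keep both kinds of memory
polylogarithmic take quasi-polynomial time. The game is accessed only through a
monotone one-step operator, so the same bounds hold for nested fixpoints over
powerset lattices. On explicit games, the method runs in polynomial time with
$O(n\lg^6 n)$ bits of working space. It is a variant of OpenAI's extremal-price
search that periodically discards what it has learnt, and its analysis is given
in full.

A second algorithm matches the running time and the conventional space of the
symbolic algorithm of Jurdzi\'nski, Morvan, and Thejaswini, and uses
$O(\lg\lg n)$ set variables in place of their $O(\lg d)$, where $d$ is the
number of priorities.
\end{abstract}

\section{Context}

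\subsection{Parity games and symbolic space}

Solving parity games, model checking the modal $\mu$-calculus, and evaluating
nested fixpoints are closely related tasks~\cite{EJ91,BKMP19}. In verification,
the underlying graph is often accessed only through operations on sets of
vertices. A set-based symbolic algorithm is charged for three resources: its
running time, the number of sets it holds at once (its \emph{symbolic space}),
and its conventional memory. We ask how small both kinds of memory can be for a
fast algorithm. Throughout, $n$ is the number of vertices and $d$ is the number
of priorities.

\subsection{Related work}

Quasi-polynomial algorithms for parity games began with Calude et
al.~\cite{CJKLS17}. They include succinct progress measures~\cite{JL17} and
recursive algorithms~\cite{Par19,LPSW22}, and they extend to nested
fixpoints~\cite{HS21,ANP21}. Chatterjee, Dvo\v{r}\'ak, Henzinger, and
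Svozil~\cite{CDHS18} obtained quasi-polynomial time with $O(d\lg n)$ set
variables. Jurdzi\'nski, Morvan, and Thejaswini~\cite{JMT22} brought this down
to $O(\lg d)$ set variables and $O(\lg d\cdot\lg n)$ conventional bits. Their
running time is polynomial for $d=O(\lg n)$, and it is
$n^{2\lg(d/\lg n)+O(1)}$ for $d=\omega(\lg n)$.

In 2026, OpenAI~\cite{Ope26} introduced the \emph{extremal-price search}, which
yields polynomial-time algorithms for $\ell_\infty$-contractions and hence for
parity games. Fearnley~\cite{Fea26} gives an exposition, and Comin~\cite{Com26}
derives explicit exponents for games. Asadi, Chatterjee, Ibsen-Jensen, and
Totzke~\cite{ACIT26} adapt the search to numbers with few non-zero digits. The
search accumulates information over a number of rounds that is a large power
of~$n$, and we know of no version that works in quasi-linear space.

Jha and Chalasani~\cite{JC26} show that $O(n^2\log(nd+2))$ queries suffice to
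evaluate a nested fixpoint of a black-box function. Assuming the result on
contractions, they also obtain polynomial time. They leave open whether
polynomially many queries suffice when the stored sets and the control memory
are both limited. These works from 2026 are preprints. We borrow ideas from
them, but none of our proofs relies on their results.

\subsection{Our contributions}

We improve the symbolic algorithm of~\cite{JMT22} in two directions. The table
shows the bounds for $d=\omega(\lg n)$.

\begin{center}
\begin{tabular}{llll}
\hline
 & set variables & conventional bits & time\\
\hline
\cite{JMT22} & $O(\lg d)$ & $O(\lg d\cdot\lg n)$ & $n^{2\lg(d/\lg n)+O(1)}$\\
Theorem~\ref{thm:poly} & $O(\lg^6 n)$ & $O(\lg n)$ & $n^{O(1)}$\\
Theorem~\ref{thm:loglog} & $O(\lg\lg n)$ & $O(\lg d\cdot\lg n)$ &
  $n^{2\lg(d/\lg n)+O(1)}$\\
\hline
\end{tabular}
\end{center}

Firstly, we show that polynomial time is compatible with polylogarithmic
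symbolic space and logarithmic conventional space, for every number of
priorities and every monotone one-step operator. This is our main result. It
answers the question of Jha and Chalasani positively, for the memory limits
stated in Corollary~\ref{cor:nested}.

Secondly, as the main step towards it, we solve parity games and nested
fixpoints in polynomial time and quasi-linear space
(Theorem~\ref{thm:explicit}). The recursion with experts, pivots, medians, and
returned weights is OpenAI's, and so is the plan of its analysis; we follow the
accounts in~\cite{Com26,ACIT26}. Testing one returned vector against many
pivots is taken from~\cite{Com26}, and counting sparse guesses digit by digit
is taken from~\cite{ACIT26}. The space bound comes from three additions:
\begin{itemize}
\item the weights are reset once every $\Theta(\lg\lg n)$ levels of the
  recursion, so that only polylogarithmically many vectors need to be
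  remembered;
\item each vector is replaced by one that serves equally well and takes
  $O(\lg^2 n)$ bits per vertex;
\item proposals are found by a combinatorial balancing procedure, in place of
  the ellipsoid method or linear programming.
\end{itemize}

Thirdly, we give a short recursive algorithm that updates one set in place and
saves only $O(\lg n)$ nested sets on its stack. It retains the time bound
of~\cite{JMT22}, and its symbolic space is exponentially smaller when
$d=n^{\Omega(1)}$. With other parameters, it takes time $2^{O(n^\varepsilon)}$
and uses a constant number of set variables.

We do not obtain both improvements at once. Whether $O(\lg d)$ set variables,
or even a constant number, suffice for polynomial time remains open. The degree
of our polynomial is very large, and we have not tried to optimise it.

\section{Dominia and potentials}

\subsection{Instances, strategies, and dominia}

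An \emph{instance} consists of a set $V$ of $n$ vertices, a priority function
$\pi\colon V\to\{1,\dots,d\}$, and a monotone function
$f\colon 2^V\to 2^V$. We assume that $2\le d\le 2n$, which can be arranged by
renumbering priorities. We identify the players Even and Odd with the signs
$+1$ and~$-1$.

A \emph{strategy} of player $\sigma$ on $D\subseteq V$ assigns a set
$\tau(v)\subseteq V$ to each $v\in D$, so that $v\in f(\tau(v))$ if
$\sigma=+1$, and $v\notin f(V\setminus\tau(v))$ if $\sigma=-1$. By
monotonicity, for every $X\subseteq V$,
\begin{equation}\label{eq:step}
\begin{aligned}
 \sigma=+1\text{ and }\tau(v)\subseteq X &\;\Longrightarrow\; v\in f(X),\\
 \sigma=-1\text{ and }\tau(v)\cap X=\emptyset &\;\Longrightarrow\; v\notin f(X).
\end{aligned}
\end{equation}
The graph of $\tau$ has vertex set $D$ and an edge $v\to u$ for each
$u\in\tau(v)\cap D$. The strategy is \emph{good} if the highest priority $p$ on
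every cycle of this graph, simple or not, satisfies $(-1)^p=\sigma$. The set
$D$ is a \emph{dominion} of $\sigma$ if it has a good strategy with
$\tau(v)\subseteq D$ for all $v\in D$.

\begin{proposition}\label{prop:det}
The set $V$ is partitioned into an Even dominion $W_{+1}$ and an Odd dominion
$W_{-1}$. Every dominion of $\sigma$ is included in $W_\sigma$.
\end{proposition}

\begin{proof}
Consider the \emph{fixpoint game}: at $v$, Even picks a set $A$ with
$v\in f(A)$, and Odd picks the next vertex from~$A$. A player who cannot move
loses, and an infinite play is decided by the parity of the highest priority
seen infinitely often. Let $W_\sigma$ be the set of vertices from which
$\sigma$ wins. By positional determinacy~\cite{EJ91}, these sets
partition~$V$, and each player has one positional strategy that wins from the
whole of their set.

Even's strategy shows that $W_{+1}$ is a dominion. For $v\in W_{-1}$, let
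$\tau(v)$ consist of Odd's answers to all sets $A$ with $v\in f(A)$. Then
$v\notin f(V\setminus\tau(v))$, as otherwise his answer to $V\setminus\tau(v)$
would lie both inside and outside $\tau(v)$. So $W_{-1}$ is a dominion.

If $v$ lies in dominia of both players, then its two strategy sets intersect,
by~\eqref{eq:step}. Repeating this step gives a cycle common to both graphs,
which is impossible.
\end{proof}

To \emph{solve} an instance is to compute $W_{+1}$. A parity game is the
instance in which $f(X)$ is Even's controllable predecessor of~$X$: her
vertices with some successor in $X$, and Odd's vertices with all successors
in~$X$. Positional winning strategies in the parity game are good strategies in
our sense, so $W_{+1}$ and $W_{-1}$ are the two winning regions.

\subsection{Sparse potentials}

We fix the parameters
\[
 \chi=2^{-45},\qquad P=2^{51}n^2,\qquad M=4P,\qquad
 \kappa=1+\lfloor\lg n\rfloor .
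\]
Let $\Ac$ be the set of integers $\sum_{p=1}^{d+1}c_pM^p$ whose digits $c_p$
are integers with $|c_p|\le 2n$, at most $\kappa$ of them non-zero. Note that
$\lg|\Ac|=O(\lg^2 n)$. We also fix good strategies that witness the dominia
$W_{+1}$ and $W_{-1}$, and write $\tau$ for both.

The next proposition combines the usual exponential weights for
priorities~\cite{Jur98} with the halving argument behind succinct progress
measures~\cite{JL17}.

\begin{proposition}[Sparse potential]\label{prop:potential}
There is a function $a\colon V\to\Ac$ with $|a(v)|<M^{d+1}$, such that for each
player $\sigma$, all $v\in W_\sigma$, and all $u\in\tau(v)$,
\[
 a(u)-a(v)+\sigma(-M)^{\pi(v)}\;\ge\;2P .
\]
\end{proposition}

\begin{proof}
Fix $\sigma$. Let $G_p$ be the graph of $\tau$ on $W_\sigma$, keeping only the
edges that leave vertices of priority at most~$p$. Call its strongly connected
components \emph{$p$-components}, and let $W_\sigma$ be the only
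$(d+1)$-component. Inside each $(p+1)$-component, number the $p$-components by
consecutive integers, so that the edges of $G_p$ between them lead to higher
numbers and a largest component has number~$0$.

Let $c_p(v)$ be the number of the $p$-component of~$v$. If $c_p(v)\ne0$, then
this component is at most half the size of the $(p+1)$-component of~$v$. This
happens for at most $\lg n$ values of~$p$. Hence
$a(v)=\sum_{p=1}^d 2c_p(v)M^p$ is in $\Ac$, and $|a(v)|<M^{d+1}$.

Take an edge $v\to u$ with $\pi(v)=p$. For every $q$, the digits below position
$q$ contribute at most $4nM^q/(M-1)\le M^q/2$ to $|a(u)-a(v)|$.

Suppose that $u$ and $v$ are in different $p$-components, and let $q\ge p$ be
largest such that they are in different $q$-components. Then $c_q(u)>c_q(v)$
and the higher digits agree, so $a(u)-a(v)\ge\frac32M^q\ge\frac32M^p$.

Otherwise the edge is on a cycle of $G_p$, whose highest priority is~$p$, and
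so $\sigma(-M)^p=M^p$. The digits in positions $p$ and above agree, so
$a(u)-a(v)\ge-M^p/2$.

In both cases the left-hand side is at least $M^p/2\ge 2P$.
\end{proof}

The algorithm does not know~$a$. For $x\in\mathbb Z^V$ and $v\in W_\sigma$,
define the \emph{deficit}
\[
 \delta_v(x)=a(v)-\sigma x_v .
\]
We use $f$ only to compute the \emph{direction} $\dir(z)\in\{-1,+1\}^V$ of a
vector $z\in\mathbb Z^V$. This takes $n$ queries at threshold sets, as
in~\cite{JC26}:
\[
 \dir(z)_v=+1\quad\Longleftrightarrow\quad
 v\in f\bigl(\{u: z_u-z_v+(-M)^{\pi(v)}\ge0\}\bigr).
\]

\begin{proposition}\label{prop:direction}
If $\delta_v(z)\le t$ for all $v\in W_\sigma$, then
$\delta_v(z+P\dir(z))\le t-P$ for all $v\in W_\sigma$.
\end{proposition}

\begin{proof}
This is clear if $\delta_v(z)\le t-2P$. Otherwise every $u\in\tau(v)$ satisfies
\[
 \sigma\bigl(z_u-z_v+(-M)^{\pi(v)}\bigr)
 =a(u)-a(v)+\sigma(-M)^{\pi(v)}+\delta_v(z)-\delta_u(z)>0 .
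\]
By~\eqref{eq:step} we get $\dir(z)_v=\sigma$, so the deficit of $v$ falls
by~$P$.
\end{proof}

\section{Experts and the search algorithm}

\subsection{Experts}

Let $h=O(\lg n)$ be the least odd positive integer with $(8/7)^h>n$. A
\emph{history} of depth $j\le h$ is a sequence $H=(y^0,\dots,y^j)$ of vectors
in $\mathbb Z^V$ with $y^0=0$.

A \emph{pivot} is a triple $(\ell,v_0,\alpha_0)\in\{0,\dots,h\}\times
V\times\Ac$, and $\ell$ is its \emph{index}. An \emph{expert} consists of a
player $\sigma$, a pivot, and sixteen \emph{guesses}
$(v_i,\alpha_i)\in V\times\Ac$, for $i=1,\dots,16$. The set $\Ec$ of all
experts satisfies $\lg|\Ec|=O(\lg^2 n)$.

\paragraph{Shares.}
Given a history $H$ of depth $j$ and a vector $y$, each expert divides one unit
into \emph{shares} $\theta_0,\dots,\theta_{16}$. If $\ell>j$, then
$\theta_0=1$ and the other shares are zero. If $\ell\le j$, then the expert
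forms the \emph{scores}
\[
 \beta_0=\alpha_0-\sigma y^\ell_{v_0},\qquad
 \beta_i=\alpha_i-\sigma y_{v_i}\quad(1\le i\le16).
\]
It sets $\theta_i=\max(\beta_i-\mu,0)/P$, where $\mu$ is the unique real number
that makes the shares sum to~$1$. This rule is known as
sparsemax~\cite{MA16}. We need four of its properties.
\begin{enumerate}
\item[(S1)] If $\theta_i>0$, then $\beta_i>\max_{i'}\beta_{i'}-P$. A higher
  score never receives a smaller share.
\item[(S2)] The shares depend only on the differences $\beta_i-\beta_{i'}$,
  clipped to the interval $[-P,P]$.
\item[(S3)] If some of the scores are increased by $1$, then each of their
  shares rises by an amount in $[0,1/P]$, and no other share rises.
\item[(S4)] Every share is an integer multiple of $1/(17!\,P)$.
\end{enumerate}
Property (S1) holds because $\mu\ge\max_i\beta_i-P$. Property (S2) follows,
since adding a constant to all scores changes no share. In (S3), the number
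$\mu$ rises by an amount in $[0,1]$. For (S4), note that $\mu$ is an integer
divided by the number of positive shares.

\paragraph{Gains and demands.}
The \emph{gain} of an expert $e$ from a \emph{feedback} vector
$s\in\{-1,+1\}^V$ is
\[
 g_e(H,y,s)=\sigma\sum_{i=1}^{16}\theta_i s_{v_i}\;\in[-1,1].
\]
Given positive weights $w$ on $\Ec$ with total $|w|$, the \emph{demand} for a
vertex $v$ is
\[
 \Delta_v(y)=\frac1{|w|}\sum_{e\in\Ec}w(e)\,\sigma
   \sum_{i\ge1:\;v_i=v}\theta_i ,
\]
where $\sigma$, $v_i$, and $\theta_i$ are those of~$e$. We call $y$
\emph{balanced} for $H$ and $w$ if $\sum_v|\Delta_v(y)|\le\chi$. In that case,
for every feedback~$s$,
\begin{equation}\label{eq:balanced}
 \sum_e w(e)\,g_e(H,y,s)=|w|\sum_v s_v\Delta_v(y)\le\chi|w| .
\end{equation}

\subsection{Compact vectors}

The entries of our vectors have $O(d\lg n)$ bits each, so we cannot afford to
write even one vector down. Let
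\[
 \Cc=\{\alpha-\alpha'+i:\ \alpha,\alpha'\in\Ac,\ i\in\mathbb Z,\ |i|\le P\},
 \qquad K=\max\Cc .
\]
A vector $y$ is \emph{compact over} a history $H$ of depth $j$ if
$|y_v|\le(j+1)nK$ for all~$v$, and it is presented by a table of the following
kind. For each $v$, the table says either that $y_v=(j+1)nK$, or that
$y_v=\zeta+c$, where $c\in\Cc$ and $\zeta$ refers to an entry of $H$ or
of~$y$. The references must be acyclic. A history is \emph{compact} if each
$y^i$ with $i\ge1$ is compact over $(y^0,\dots,y^{i-1})$.

A table takes $O(n\lg^2n)$ bits. Over a compact history, any one entry can be
evaluated in polynomial time and $O(d\lg n)$ bits by following references.

We say that $y'$ \emph{refines} $y$ over $H$ if every true inequality
$\xi-\zeta\le c$, where $c\in\Cc$ and $\xi,\zeta$ are entries of $H$ or of~$y$,
stays true when $y$ is replaced by~$y'$. For an integer $k$ with $|k|\le P$,
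the statements $\beta_i-\beta_{i'}\le k$ and $\beta_i-\beta_{i'}\ge k$ are
inequalities of this form. By (S2), refining $y$ therefore changes no share and
no demand.

\begin{lemma}[Compression]\label{lem:compress}
Given a compact history $H$ and access to the $O(d\lg n)$-bit entries of a
vector~$y$, one can compute a vector $\Compress_H(y)$ that is compact over $H$
and refines $y$ over~$H$. This takes polynomial time and $O(n\lg^2n)$ bits of
working space.
\end{lemma}

The proof is in Appendix~\ref{app:compress}.

\subsection{Search algorithm}

Algorithm~\ref{algo:search} has three further parameters:
\[
 r=2^{42}+1,\qquad r_*=64\lceil\lg|\Ec|\rceil+1=O(\lg^2n),\qquad
 b=\lceil(\lg r_*)/100\rceil .
\]
We write $\med$ for the coordinatewise median. The subroutine $\Balance(H,w)$,
supplied by Lemma~\ref{lem:balance} below, returns a balanced vector that is
compact over~$H$. The top call has the history $(0)$ and unit weights. If it
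returns the vector~$x$, then the output is $\{v:x_v>0\}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{procedure}{:}{}
\Proc{$\Search(H,w)$, where $H=(y^0,\dots,y^j)$}{
  \If{$j=h$}{
    $z\gets\med(y^1,\dots,y^h)$\;
    \Return{$\bigl(\Compress_H(z+P\dir(z)),\,w\bigr)$}
  }
  $w_{\mathrm{in}}\gets w$;\quad $k\gets r$\;
  \If{$b$ divides $j$}{$w(e)\gets1$ for all $e\in\Ec$;\quad $k\gets r_*$}
  \For{$i\gets1$ \KwTo $k$}{
    $y\gets\Balance(H,w)$\;
    $(x^i,w')\gets\Search\bigl((y^0,\dots,y^j,y),\,w\bigr)$\;
    $s_v\gets+1$ if $x^i_v>y_v$, and $s_v\gets-1$ otherwise, for all $v\in V$\;
    $w(e)\gets\bigl(1+\tfrac12g_e(H,y,s)\bigr)w(e)+\chi\,w'(e)$
      for all $e\in\Ec$\;
  }
  \If{$b$ divides $j$}{$w\gets w_{\mathrm{in}}$}
  \Return{$\bigl(\Compress_H(\med(x^1,\dots,x^k)),\,w\bigr)$}
}
\caption{The search with periodic resets. Weights are represented implicitly,
as explained in Section~\ref{sec:complexity}.}
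\label{algo:search}
\end{algorithm}

An iteration of the loop is a \emph{probe}, and $y$ is its \emph{proposal}. A
call of depth $h$ is a \emph{leaf}. Any other call is \emph{fresh} if $b$
divides its depth, and \emph{ordinary} if not.

An ordinary call makes only a constant number of probes, and it passes on what
it learns. A fresh call makes $r_*$ probes, but it neither uses nor changes the
weights of its caller. Fresh calls are far enough apart to keep the running
time polynomial, and close enough together to keep the memory small.

\section{Correctness via a progress theorem}

\subsection{Contexts}

Fix a player $\sigma$ with $W_\sigma\ne\emptyset$. A vector $x$
\emph{succeeds at} $t$ if $\delta_v(x)\le t-P$ for all $v\in W_\sigma$.

Let $H$ be a history of depth~$j$. The \emph{threshold} of a pivot
$(\ell,v_0,\alpha_0)$ with $\ell\le j$ is $t=\alpha_0-\sigma y^\ell_{v_0}$.
Success at this threshold means that
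$\sigma(y^\ell_{v_0}-x_v)\le\alpha_0-a(v)-P$ for all $v\in W_\sigma$. The
right-hand sides are in $\Cc$, so $\Compress_H$ preserves success at~$t$.

A \emph{context} for $H$ consists of such a pivot, with threshold $t$, and a
probability distribution $m$ on $W_\sigma$ such that
\begin{equation}\label{eq:context}
 m(v)\;\ge\;\frac1n\Bigl(\frac47\Bigr)^{j}\,
   4^{\,|\{i\,:\,1\le i\le j,\ \delta_v(y^i)>t\}|}
 \qquad\text{for all }v\in W_\sigma .
\end{equation}
Contexts occur only in the analysis. Each context determines a product measure
$q$ on the experts of player~$\sigma$, as follows.
\begin{itemize}
\item Each of the sixteen guesses equals $(v,a(v))$ with probability $m(v)$.
\item The pivot of the context has mass~$1$. For $j<\ell\le h$ and
  $v\in W_\sigma$, the pivot $(\ell,v,a(v))$ has mass $2^{j-\ell}m(v)$.
\end{itemize}
The total mass of $q$ is at most~$2$. The \emph{progress} from weights $w$ to
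weights $\tilde w$ in this context is
\[
 \sum_e q(e)\lg\frac{\tilde w(e)}{w(e)} .
\]

\subsection{Progress theorem}

The following theorem says that a call either succeeds or greatly increases the
weights of experts whose guesses are right. It is proved in
Appendix~\ref{app:progress}.

\begin{theorem}[Progress]\label{thm:progress}
Suppose that $\Search(H,w)$ returns $(x,\tilde w)$, and consider any context
for~$H$, with threshold~$t$.
\begin{enumerate}
\item[(a)] We have $|\tilde w|\le2|w|$.
\item[(b)] If the call is a leaf or is fresh, then $x$ succeeds at~$t$.
\item[(c)] If the call is ordinary and $x$ does not succeed at $t$, then the
  progress from $w$ to $\tilde w$ is at least $r/16$.
\end{enumerate}
\end{theorem}

\subsection{Correctness and complexity}\label{sec:complexity}

A \emph{block} consists of a fresh call, of depth $j$ say, and its non-leaf
descendants of depth less than $j+b$. The \emph{record} of a block lists the
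probes that its calls have started so far. For each probe it holds the position
in the tree of calls, the proposal, and, once they are known, the returned
vector and the feedback. Since $r^{b-1}\le2^{43(b-1)}\le\sqrt{r_*}$, the number
of probes in a block is at most
\[
 T=2r_*r^{b-1}=O(\lg^3n).
\]

Weights are never stored. They start at $1$ in each block, and a call made from
the block to a leaf or to another block returns them unchanged. So the current
weight of an expert is determined by its gains in the recorded probes of the
current block.

When a fresh call returns, we erase the record of its block. This is safe
because the returned vector refers only to itself and to the history of that
call, and the history is recorded in the enclosing blocks.

\begin{lemma}[Balancing]\label{lem:balance}
Given the records of the blocks in progress, one can compute a vector that is
compact over the current history and balanced for that history and the current
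weights. This takes polynomial time and $O(n\lg^4n)$ bits of working space.
\end{lemma}

The proof is in Appendix~\ref{app:balance}.

\begin{theorem}[Polynomial time and quasi-linear space]\label{thm:explicit}
There is a deterministic Turing machine that, given $\pi$ and an oracle
for~$f$, solves the instance in polynomial time and $O(n\lg^6n)$ bits of space.
In particular, a parity game given on a read-only input can be solved in
polynomial time with $O(n\lg^6n)$ bits of working space.
\end{theorem}

\begin{proof}
Let $W_\sigma\ne\emptyset$. The uniform distribution on $W_\sigma$ and any
pivot $(0,v_0,-M^{d+1})$ form a context for the top call, which is fresh. By
Theorem~\ref{thm:progress}(b), every $v\in W_\sigma$ satisfies
$\sigma x_v\ge a(v)+M^{d+1}+P>0$. This holds for both players, so the output
is~$W_{+1}$.

Fresh calls occur at $\lceil h/b\rceil$ depths, and $r_*\le2^{100b}$. Hence the
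number of calls is at most
\[
 (h+1)\,r^h\,r_*^{\lceil h/b\rceil}\;\le\;(h+1)\,r_*\,2^{143h}\;=\;n^{O(1)} .
\]
An entry of a median can be found by pairwise comparisons, and $\dir(z)$ can be
found one query at a time. Both need only a constant number of
$O(d\lg n)$-bit integers at once. By Lemmas~\ref{lem:compress}
and~\ref{lem:balance}, each call therefore does polynomial work of its own, in
$O(n\lg^4n)$ bits of reusable space. At most $h$ blocks are in progress at any
time, and their records take $O(h\cdot T\cdot n\lg^2n)=O(n\lg^6n)$ bits.

For a parity game, a query to $f$ is answered by scanning the input.
\end{proof}

\section{Dominion separation in place}

Our second algorithm is independent of the search. It belongs to the family of
recursive algorithms that separate the small dominia of the two
players~\cite{Par19,LPSW22,JMT22,ANP21}. Those algorithms pass a new subgame to
each of $d$ nested calls, and must later restore it. In
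Algorithm~\ref{algo:inplace}, the call that lowers the priority receives the
same set $F$ as its caller, so nothing has to be saved for it. As in plain
fixpoint iteration~\cite{vDR19}, all results are written to one global set~$X$.

A \emph{binary tree} is either empty, or a pair $\langle L,R\rangle$ of binary
trees. Its size is $0$ in the first case, and $|L|+1+|R|$ in the second.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{procedure}{:}{}
\Proc{$\InPlace(p,\TE,\TO,F)$, where $U$ abbreviates $\{v\in F:\pi(v)\le p\}$}{
  \uIf{$p=0$ or $\TE$ is empty}{$X\gets X\setminus U$}
  \uElseIf{$\TO$ is empty}{$X\gets X\cup U$}
  \uElseIf{$p$ is odd}{
    let $\TE=\langle L,R\rangle$\;
    $\InPlace(p,L,\TO,F)$\;
    $\InPlace(p-1,\TE,\TO,F)$\;
    $X\gets X\cup(U\cap f(X))$\;
    $\InPlace(p,R,\TO,F\setminus X)$\;
  }
  \Else{
    let $\TO=\langle L,R\rangle$\;
    $\InPlace(p,\TE,L,F)$\;
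    $\InPlace(p-1,\TE,\TO,F)$\;
    $X\gets X\setminus(U\setminus f(X))$\;
    $\InPlace(p,\TE,R,F\cap X)$\;
  }
}
\caption{The in-place algorithm.}
\label{algo:inplace}
\end{algorithm}

A call treats each vertex outside $U$ as already decided: it is won by Even if
it is in~$X$, and by Odd if it is not. Accordingly, a set $D\subseteq U$ is an
\emph{Even dominion of the call} if it has a good Even strategy with
$\tau(v)\subseteq D\cup(X\setminus U)$ for all $v\in D$. It is an \emph{Odd
dominion of the call} if it has a good Odd strategy with
$\tau(v)\subseteq D\cup(V\setminus(X\cup U))$ for all $v\in D$. Here $X$ has
its value at the start of the call.

\begin{theorem}[In-place separation]\label{thm:separation}
A call $\InPlace(p,\TE,\TO,F)$ changes $X$ only inside~$U$. When it returns,
$X$ includes every Even dominion of the call of size at most $|\TE|$, and $X$
is disjoint from every Odd dominion of the call of size at most $|\TO|$.
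\end{theorem}

The proof is in Appendix~\ref{app:separation}. It follows that if both trees
have size at least $n$, then $\InPlace(d,\TE,\TO,V)$ ends with $X=W_{+1}$.

\section{Symbolic algorithms}

\subsection{Solving games symbolically}

We use the set-based model of~\cite{CDHS18,JMT22}. Besides its conventional
memory, an algorithm has variables that hold subsets of~$V$. It can form
unions, intersections, and differences, test a set for emptiness, and
apply~$f$. The sets $\pi^{-1}(p)$ are read-only inputs. There is no operation
that selects a vertex from a set or counts its elements.

\begin{theorem}\label{thm:poly}
There is a deterministic symbolic algorithm that solves every instance, and in
particular every parity game, in time polynomial in $n$, using $O(\lg^6n)$ set
variables and $O(\lg n)$ bits of conventional space.
\end{theorem}

The idea is to run the machine of Theorem~\ref{thm:explicit} on the classes of
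a partition of~$V$, and to refine the partition whenever $f$ splits a class.
With $N$ classes, one set variable holds $N$ addressable bits. Quasi-linear
space thus becomes a polylogarithmic number of set variables.

\begin{theorem}\label{thm:loglog}
There is a deterministic symbolic algorithm that, given $n$, solves every
instance using $O(\lg\lg n)$ set variables and $O(\lg d\cdot\lg n)$ bits of
conventional space. It takes polynomial time when $d=O(\lg n)$, and time
$n^{2\lg(d/\lg n)+O(1)}$ when $d=\omega(\lg n)$.

Moreover, for every fixed $\varepsilon>0$, a constant number of set variables
suffices for running time $2^{O(n^\varepsilon)}$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:symbolic}. For parity games with
$d<\lg n$ one can use the algorithm of~\cite{JMT22} instead, so its time and
conventional space bounds are always attainable with
$O(\lg\min\{d,\lg n\})$ set variables.

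\subsection{Computing nested fixpoints}

Let $\Omega$ be a finite set. A \emph{nested fixpoint equation} is a system
$X_i=_{\eta_i}f_i(X_1,\dots,X_d)$, for $i=1,\dots,d$, of monotone equations
over subsets of $\Omega$. Here $\eta_i=\nu$ for even $i$, $\eta_i=\mu$ for odd
$i$, and the last equation is outermost. It defines the instance with
$V=\Omega\times\{1,\dots,d\}$, $\pi(u,i)=i$, and $f=(f_1,\dots,f_d)$. The
solution of the system is the set of vertices from which Even wins the fixpoint
game (\cite[Theorem~4.8]{BKMP19}; see also~\cite[Section~5]{JMT22}). So
Theorems~\ref{thm:explicit}, \ref{thm:poly}, and~\ref{thm:loglog} apply with
$n=d|\Omega|$. In the query model of~\cite{ANP21,JC26} we obtain the following.

\begin{corollary}\label{cor:nested}
Let $g\colon(2^\Omega)^d\to2^\Omega$ be a monotone black-box function, let
$\eta_1,\dots,\eta_d\in\{\mu,\nu\}$, and let $n=d|\Omega|$. The expression
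$\eta_dx_d\dots\eta_1x_1.\,g(x_1,\dots,x_d)$ can be evaluated with $n^{O(1)}$
queries and other operations, while storing $O(d\lg^6n)$ subsets of $\Omega$
and $O(\lg n)$ bits of control memory.
\end{corollary}

\begin{proof}
By inserting unused variables, which at most doubles $d$, we may assume that
the binders alternate as above. Take $f_i=g$ for every~$i$. We claim that every
component of the solution equals the value of the expression.

This is clear for $d=1$. For $d>1$, let $G(Y)$ be the value of the expression
with its outer binder removed and $x_d=Y$. By induction, when $X_d=Y$, the
first $d-1$ equations have the solution $(G(Y),\dots,G(Y))$. In particular,
$G(Y)=g(G(Y),\dots,G(Y),Y)$. So the last component of the full solution is the
$\eta_d$-fixpoint $Y$ of $G$, and the other components equal $G(Y)=Y$.

Now apply Theorem~\ref{thm:poly}, storing each subset of $V$ as $d$ subsets
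of~$\Omega$. Each application of $f$ is one query to~$g$.
\end{proof}

\appendix

\section{Progress theorem}\label{app:progress}

\begin{proof}[Proof of Theorem~\ref{thm:progress}]
We argue by induction from the leaves upwards. Let $j$ be the depth of the
call, let $m$ be the distribution of the context, and let $q$ be its measure.

\paragraph{Leaves.}
Part (a) is trivial. Let $z=\med(y^1,\dots,y^h)$. If $\delta_v(z)>t$ for some
$v\in W_\sigma$, then $\delta_v(y^i)>t$ for more than $h/2$ indices~$i$. Then
\eqref{eq:context} gives $m(v)\ge(8/7)^h/n>1$, which is impossible. By
Proposition~\ref{prop:direction}, the vector $z+P\dir(z)$ succeeds at $t$, and
so does its compression.

\paragraph{Total weight.}
From now on the call is not a leaf. By~\eqref{eq:balanced} and part (a) for the
recursive call, one probe multiplies the total weight by at most
$1+\chi/2+2\chi\le1+3\chi$. Since $(1+3\chi)^r\le e^{3\chi r}<2$, part (a)
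holds for ordinary calls. It is trivial for fresh calls.

\paragraph{Contexts for a recursive call.}
Fix one probe. Let $y$ be its proposal, let $H'$ be $H$ extended by $y$, and
let $(x',w')$ be returned by its recursive call. Write $w^-$ and $w^+$ for the
weights before and after the probe.

A pivot whose threshold for $H'$ is $t'$ is \emph{admissible} if $t'\ge t$ and
the set $Y=\{v\in W_\sigma:\delta_v(y)>t'\}$ has $m(Y)\le1/4$. For such a
pivot, multiply $m$ by $4$ on $Y$ and normalise, obtaining~$m'$. The
normalising constant is $1+3m(Y)\in[1,7/4]$. Hence $m'\le4m$ pointwise. Since
$t'\ge t$, the distribution $m'$ also satisfies~\eqref{eq:context} for $H'$
and~$t'$. So every admissible pivot gives a context for~$H'$.

The probe is \emph{light} if the pivot of the given context is admissible. In
that case this pivot is the only \emph{candidate}.

Otherwise the probe is \emph{heavy}, and $m\{v:\delta_v(y)>t\}>1/4$. Arrange
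the vertices of $W_\sigma$ as consecutive subintervals of $(0,1]$, open on the
left and of lengths $m(v)$, in order of non-increasing $\delta_v(y)$. Let $Q$
be the set of vertices whose intervals meet $[1/8,1/4]$, so that $m(Q)\ge1/8$.
The candidates are the pivots $(j+1,v,a(v))$ for $v\in Q$. The threshold
$t'=\delta_v(y)$ of such a pivot satisfies
\begin{equation}\label{eq:quantile}
 m\{u:\delta_u(y)>t'\}<\tfrac14
 \qquad\text{and}\qquad
 m\{u:\delta_u(y)\ge t'\}\ge\tfrac18 .
\end{equation}
The first inequality implies $t'>t$, so every candidate is admissible.

\paragraph{Progress in one probe.}
We claim that the progress from $w^-$ to $w^+$ is non-negative, and that it is
at least $1/8$ if $x'$ does not succeed at~$t$. There are three cases.

\emph{Case 1: $x'$ does not succeed at the threshold of any candidate.} By the
inductive hypothesis, the recursive call is ordinary, and the progress from
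$w^-$ to $w'$ is at least $r/16$ in the context of each candidate. If the probe
is light, let $q'$ be the measure of the only such context. If it is heavy, let
$q'$ be the average of their measures, where $v\in Q$ has coefficient
$m(v)/m(Q)\le8m(v)$.

We compare $q'$ with~$q$. Since $m'\le4m$, the guesses contribute a factor of
at most $4^{16}$. The pivot of the given context contributes at most~$1$, the
pivots of index $j+1$ at most $8/(1/2)=16$, and the pivots of larger index at
most $2\cdot4=8$. Thus $q'\le2^{36}q$ pointwise.

Put $\rho(e)=1+\lg(w^+(e)/w^-(e))$. The update rule gives both $\rho(e)\ge0$
and $\rho(e)\ge\lg(w'(e)/w^-(e))-45$. As $q'$ has mass at most~$2$,
\[
 \sum_eq(e)\rho(e)\;\ge\;2^{-36}\sum_eq'(e)\rho(e)
 \;\ge\;2^{-36}\Bigl(\frac r{16}-90\Bigr)\;\ge\;3 .
\]
As $q$ has mass at most $2$, the progress is at least~$1$.

In the other two cases, $x'$ succeeds at the threshold $t'$ of some candidate.
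We then use only the bound $w^+(e)/w^-(e)\ge1+g_e/2$, where $g_e$ is the gain.
An expert whose pivot has index above $j$ has gain~$0$. The remaining part of
$q$ is a probability distribution on experts with scores $\beta_0=t$ and
$\beta_i=\delta_{v_i}(y)$.

Suppose that such an expert has a score of at least~$t'$. By (S1), every
$i\ge1$ with $\theta_i>0$ satisfies
$\delta_{v_i}(y)>t'-P\ge\delta_{v_i}(x')$, and hence $s_{v_i}=\sigma$. So its
gain is $1-\theta_0$.

\emph{Case 2: the probe is light.} Here $t'=t=\beta_0$, so all these gains are
non-negative, and so is the progress. In this case $x'$ succeeds at~$t$.

\emph{Case 3: the probe is heavy.} By~\eqref{eq:quantile}, with probability at
least $1-(7/8)^{16}>7/8$, some $i\ge1$ has $\beta_i\ge t'>\beta_0$. Then
$\theta_0\le1/2$ by (S1), and the gain is at least $1/2$. The gain is never
below $-1$, so the progress is at least
$\frac78\lg\frac54-\frac18>\frac18$. This proves the claim.

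\paragraph{Conclusion.}
Suppose that the vector returned by the call does not succeed at~$t$. Then
neither does $\med(x^1,\dots,x^k)$, so more than $k/2$ of the vectors $x^i$ do
not succeed at~$t$. Summing the claim over the probes, the progress over the
whole loop is at least $k/16$. For an ordinary call, this is part~(c).

In a fresh call, every weight starts at $1$ and ends the loop at most
$|\Ec|(1+3\chi)^{r_*}$. Therefore
\[
 \frac{r_*}{16}\;\le\;2\lg|\Ec|+2r_*\lg(1+3\chi)\;\le\;2\lg|\Ec|+\frac{r_*}{32},
\]
which contradicts $r_*>64\lg|\Ec|$. This proves part~(b).
\end{proof}

\section{Compression lemma}\label{app:compress}

Every integer has a unique \emph{signed expansion} in base $M$, with digits in
$(-M/2,M/2]$. The signed expansion of an element of $\Cc$ has at most
$2\kappa+1$ non-zero digits. Listing them with their positions takes
$O(\lg^2n)$ bits, which justifies the size claimed for tables.

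\begin{proposition}[Counting]\label{prop:count}
Suppose that for each pair $0\le i<i'\le16$ we are given an interval whose
endpoints are $O(d\lg n)$-bit integers or infinite. The number of tuples
$(\alpha_0,\dots,\alpha_{16})\in\Ac^{17}$ in which each $\alpha_i-\alpha_{i'}$
lies in its interval can be computed in polynomial time and $O(n\lg n)$ bits.
\end{proposition}

\begin{proof}
Write each finite endpoint $c$ in its signed expansion. Computing
$\alpha_i-\alpha_{i'}-c$ digit by digit, without carries, gives digits of
absolute value at most $4n+M/2\le M-1$. The sign of this number is therefore
the sign of its leading non-zero digit.

Count by dynamic programming over the positions, starting from the most
significant. A state holds the number of non-zero digits used so far by each
$\alpha_i$. For each endpoint, it also holds the sign of the leading non-zero
digit, if one has been seen. There are $O(\kappa^{17})$ states, each with at
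most $(4n+1)^{17}$ transitions, and each count has $O(\lg^2n)$ bits. Only two
layers of counts are kept, and they take $O(\lg^{19}n)=O(n)$ bits.
\end{proof}

For $z\le z'$, the set $\Cc$ meets $[z,z']$ exactly when some $\alpha-\alpha'$
lies in $[z-P,z'+P]$. So binary search and Proposition~\ref{prop:count} find
the least element of $\Cc$ that is at least a given integer, or show that there
is none.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $j$ be the depth of $H$, let $B=jnK$, and let $B'=B+nK$. All entries of $H$
lie in $[-B,B]$.

We first show that some refinement $y''$ of $y$ has all its entries in
$[-B',B']$. Sort $B$ together with the entries of $y$ that exceed it. Whenever
two consecutive values differ by more than $K$, shift all entries above this
gap down until the gap equals~$K$. No inequality $\xi-\zeta\le c$ with
$c\in\Cc$ was true with $\xi$ above the gap and $\zeta$ below it. Those with
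$\zeta$ above and $\xi$ below stay true, because $\xi-\zeta\le-K\le c$. Doing
the same below $-B$ gives~$y''$.

Form a graph whose nodes are the entries of $H$ and of~$y$. For each node
$\zeta$ and each other node $y_v$, draw an edge from $\zeta$ to $y_v$ whose
length is the least $c\in\Cc$ with $y_v-\zeta\le c$, if there is one. Summing
these inequalities shows that no cycle has negative length.

A path may start at an entry of $H$, at a cost equal to that entry, or at an
entry of~$y$, at cost~$B'$. Let $y'_v$ be the least value of starting cost plus
length over all paths that end at~$y_v$. Then $y'_v\le B'$, and summing
inequalities along a path shows that $y'_v\ge y''_v\ge-B'$.

The inequalities $\xi-\zeta\le c$ in which $\xi$ is an entry of $y$ hold for
$y'$ by the triangle inequality. Those in which $\xi$ is an entry of $H$ hold
for $y'$ because they hold for $y''$, and $y'\ge y''$. So $y'$ refines~$y$.

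To compute $y'$, run the Bellman--Ford algorithm directly on a table.
Initially, all entries are~$B'$. Make $n$ passes over the edges, recomputing
their lengths when they are needed. If an edge of length $c$ from $\zeta$ to
$y_v$ has $y'_v>\zeta+c$, with both sides evaluated from the current table,
then replace the row of $v$ by ``$\zeta+c$''.

This never creates a cycle of references, since such a cycle would have
negative length. Values never increase, and each is the cost of a path. After
$i$ passes, each value is at most the cost of every path to it with at most $i$
edges. So the final table presents~$y'$. Besides the table, we keep only a
constant number of $O(d\lg n)$-bit integers and the working space of
Proposition~\ref{prop:count}.
\end{proof}

\section{Balancing lemma}\label{app:balance}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $H$ be the current history, of depth~$j$.

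\paragraph{Evaluating demands.}
Suppose that we can evaluate the entries of a trial vector~$y$. Enumerate the
polynomially many choices of a player, a pivot index, and vertices
$v_0,\dots,v_{16}$, and fix one of them.

Consider the trial vector and the at most $T$ recorded probes of the current
block. For each of these in which the experts form scores, and each pair
$i<i'$, the clipped difference $\beta_i-\beta_{i'}$ is a step function of
$\alpha_i-\alpha_{i'}$. It has $2P$ steps, at positions that can be computed
from the records and from~$y$. Together, these positions cut the integers into
$O(TP)$ intervals for each of the $136$ pairs.

A \emph{cell} is a choice of one interval for every pair. There are
polynomially many cells. We enumerate them while storing only the current
endpoints, finding the next endpoint by scanning the records. By (S2), all
experts in a cell have the same shares at $y$ and the same gains in the
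recorded probes, and hence the same weight. Proposition~\ref{prop:count} gives
their number.

Their common weight is found by replaying the updates of the block on a stack
of at most $b$ numbers. By (S4), after $i$ updates, these numbers are integer
multiples of $(2^{46}\cdot17!\cdot P)^{-i}$, and they are at most $2^i$. So
each has $O(T\lg n)=O(\lg^4n)$ bits. Summing over the cells, we obtain $|w|$
and all the demands $\Delta_v(y)$ exactly, in polynomial time and $O(n\lg^4n)$
bits.

\paragraph{Shifting a set of coordinates.}
Suppose that $y_v$ is increased by $1$ for all $v$ in a set~$S$. By (S3), for
an expert of either player, each number $\sigma\theta_i$ with $i\ge1$ and
$v_i\in S$ falls by an amount in $[0,1/P]$. None of the other numbers
$\sigma\theta_i$ falls, including $\sigma\theta_0$, and the sum of all
seventeen is unchanged. It follows that:
\begin{itemize}
\item no demand in $S$ rises, and their total fall is at most $16/P$;
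\item no demand outside $S$ falls, and their total rise is at most the total
  fall in~$S$.
\end{itemize}

\paragraph{Reducing the imbalance.}
We use a step like the one in the matrix scaling algorithm of Linial,
Samorodnitsky, and Wigderson~\cite{LSW00}. Put $\gamma=\chi/n^2$, so that
$16/P=\gamma/4$. Start with $y=\Compress_H(0)$. If $|\Delta_v(y)|\le n\gamma$
for all $v$, then $y$ is balanced and we stop.

Suppose that some demand exceeds $n\gamma$. The other $n-1$ demands miss one of
the $n$ intervals $(c,c+\gamma]$ with $c\in\{0,\gamma,\dots,(n-1)\gamma\}$. Fix
such a $c$, and let $S=\{v:\Delta_v(y)>c+\gamma\}$. Then $S$ is non-empty, and
all demands outside $S$ are at most~$c$.

Increase the coordinates in $S$ by an integer $\lambda\ge0$. For
$\lambda=3(j+1)nK$, every expert of Even that forms scores has
$\beta_i\le\beta_0-P$ whenever $i\ge1$ and $v_i\in S$. By (S1), the demands in
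$S$ are then at most~$0$, so their total fall exceeds~$\gamma$.

Use binary search to find the least $\lambda$ for which the total fall
$\varphi$ in $S$ is at least $\gamma/4$. Then $\varphi\le\gamma/2$. The change
in $\sum_v\Delta_v^2$ is at most
\[
 \bigl(-2(c+\gamma)\varphi+\varphi^2\bigr)+\bigl(2c\varphi+\varphi^2\bigr)
 \;=\;-2\varphi(\gamma-\varphi)\;\le\;-\gamma^2/4 ,
\]
where the first bracket accounts for $S$ and the second for its complement.

The shifted vector is represented by $y$, $S$, and~$\lambda$. We replace $y$ by
its compression, which changes no demand. If instead some demand is below
$-n\gamma$, we take the mirror image of this step, decreasing coordinates and
exchanging the players.

Since $\sum_v\Delta_v^2\le\bigl(\sum_v|\Delta_v|\bigr)^2\le1$, the procedure
stops after at most $4/\gamma^2=O(n^4)$ steps.
\end{proof}

\section{In-place separation theorem}\label{app:separation}

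\begin{proof}[Proof of Theorem~\ref{thm:separation}]
We use induction on $p+|\TE|+|\TO|$. By inspection, $X$ changes only
inside~$U$. The claims on dominia are immediate if $p=0$, when $U$ is empty, or
if one of the trees is empty.

Otherwise, assume that $p$ is odd and $\TE=\langle L,R\rangle$. The case of
even $p$ is its mirror image: exchange the players, complement $X$, and replace
$f$ by $Y\mapsto V\setminus f(V\setminus Y)$. Write $V_p=\pi^{-1}(p)$.

\paragraph{Odd dominia stay outside $X$.}
Let $D$ be an Odd dominion of the call with $|D|\le|\TO|$. It is a dominion of
the first recursive call, so after that call $D\cap X=\emptyset$. Then
$D\setminus V_p$ is a dominion of the second call, which does not change $X$
on~$V_p$. So $D\cap X=\emptyset$ after the second call too.

At this point $\tau(v)\cap X=\emptyset$ for all $v\in D$. By~\eqref{eq:step},
the assignment to $X$ adds no vertex of~$D$. Hence $D$ is a dominion of the
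third call, and it is disjoint from $X$ at the end.

\paragraph{Even dominia end inside $X$.}
Let $D$ be an Even dominion of the call with $|D|\le|L|+1+|R|$. List the
strongly connected components of its graph so that no edge leads to a later
component. Let $D_1$ be the union of the longest initial part of the list that
has at most $|L|$ vertices. Let $C$ be the next component, or the empty set if
there is none. The set $D_2$ of remaining vertices has at most $|R|$ elements.

The set $D_1$ is a dominion of the first call, so after that call
$D_1\subseteq X$.

Priority $p$ is odd and no priority in $U$ is higher, so no vertex of
$D\cap V_p$ lies on a cycle. Thus either $C\cap V_p=\emptyset$, or $C=\{z\}$
for a vertex $z\in V_p$ with $\tau(z)\cap D\subseteq D_1$. In both cases, every
edge that leaves $D'=(D_1\cup C)\setminus V_p$ ends in $D_1\cap V_p$, which is
included in~$X$. Hence $D'$ is a dominion of the second call, and after that
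call $D'\cup D_1\subseteq X$.

If $C=\{z\}$ as above, then now $\tau(z)\subseteq X$, so the assignment adds
$z$ to~$X$. In both cases, $D_1\cup C\subseteq X$ before the third call. The
set $D\setminus X\subseteq D_2$ is a dominion of that call, and it has at most
$|R|$ vertices. The third call therefore adds it to $X$, and it removes nothing
from~$X$.
\end{proof}

\section{Symbolic implementations}\label{app:symbolic}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We maintain a partition of $V$ into $N\le n$ non-empty classes, numbered from
$1$ to~$N$. Initially the classes are the non-empty sets $\pi^{-1}(p)$, and
later they are only ever split. The partition is stored in $O(\lg n)$ set
variables, the $i$-th of which is the union of the classes whose number has its
$i$-th bit set. Any one class can be recovered or renumbered with $O(\lg n)$
set operations.

We simulate the machine of Theorem~\ref{thm:explicit} on an instance whose
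vertices are the classes. Each class inherits its priority, and the priorities
are renumbered to be at most $2N$, preserving order and parity.

The machine uses $O(N\lg^6(2N))$ bits. We store them in $O(\lg^6n)$ set
variables, each holding one bit per class: the bit is $1$ if the class is
included in the variable, and $0$ if it is disjoint from it. A bit is read by
an intersection and an emptiness test, and written by a union or a difference.
Head positions and loop counters take $O(\lg n)$ conventional bits.

When the machine queries a set $Z$ of classes, we compute $f(\bigcup Z)$. If
this is a union of classes, we return the set of those classes. Otherwise, we
use it to split a class in two and restart the simulation. There are fewer than
$n$ restarts.

Consider the following two monotone functions on sets of classes:
\[
 f^-(Z)=\{C:C\subseteq f(\textstyle\bigcup Z)\},\qquad
 f^+(Z)=\{C:C\cap f(\textstyle\bigcup Z)\ne\emptyset\}.
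\]
Until a restart, the simulated run is a run of the machine with oracle $f^-$,
and also a run with oracle~$f^+$. So every run takes polynomial time and stays
within the space bound. Moreover, the output $Z$ of the last run is an Even
dominion for $f^-$, and its complement is an Odd dominion for~$f^+$.

Lift the two strategies to $V$ by assigning the set $\bigcup\tau(C)$ to every
vertex of a class~$C$. By the definitions of $f^-$ and $f^+$, the results are
strategies for~$f$. They are good, because every cycle projects to a cycle of
classes whose highest priority has the same parity. So $\bigcup Z$ is an Even
dominion and its complement is an Odd dominion. By
Proposition~\ref{prop:det}, $\bigcup Z=W_{+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
We run $\InPlace(d,\mathcal T,\mathcal T,V)$ for a binary tree $\mathcal T$ of
size at least~$n$. By Theorem~\ref{thm:separation}, it ends with $X=W_{+1}$.
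Suppose that every path from the root of $\mathcal T$ to an empty subtree has
at most $k$ steps, at most $s$ of them to the right.

\paragraph{Symbolic space.}
Only the third recursive call changes the argument $F$, and it takes a step to
the right in one of the two trees. So the arguments on the stack form a chain
$V=F_0\supseteq F_1\supseteq\dots\supseteq F_i$ with $i\le2s$.

As in~\cite{JMT22}, we store the chain in binary: each vertex is labelled by
the largest index of a set that contains it. This takes $O(\lg(s+1))$ set
variables. The current argument is the set of vertices labelled~$i$. Entering a
third call changes some labels $i$ to $i+1$, and returning from it changes them
back. The set $U$ is recomputed whenever it is needed. Apart from the labels,
we use only $X$ and a constant number of temporary variables.

\paragraph{Conventional space and time.}
The rest of the stack is determined by the current priority and the list of
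first and third calls on the stack, each with the priority at which it was
made. This list has at most $2k$ items, so it takes $O(k\lg d)$ bits.

For each player, the list contains at most $k$ steps to the left or right, made
at non-increasing priorities of one parity. The priorities determine how the
steps of the two players interleave. Different calls have different stacks, so
the number of calls is at most
\begin{equation}\label{eq:calls}
 (d+1)\left(2^k\binom{\lceil d/2\rceil+k}{k}\right)^{2}.
\end{equation}
Each call does polynomial work of its own.

\paragraph{Choice of the tree.}
For the first claim, take the complete binary tree with $k=s=1+\lfloor\lg
n\rfloor$. Its size is $2^k-1\ge n$, and a subtree is identified by its height.
This gives $O(\lg\lg n)$ set variables and $O(\lg d\cdot\lg n)$ bits. If
$d=O(\lg n)$, then \eqref{eq:calls} is polynomial. If $d=\omega(\lg n)$, then
for large $n$ the binomial coefficient is at most
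$(ed/k)^k=n^{\lg(d/\lg n)+O(1)}$, which gives the stated running time.

For the second claim, let $B(t,s)$ be empty if $t=0$ or $s=0$, and let
$B(t,s)=\langle B(t-1,s),B(t,s-1)\rangle$ otherwise. Its size is
$\binom{t+s}{s}-1$. Its paths have at most $k=t+s$ steps, at most $s$ of them
to the right. Take $s=\lceil2/\varepsilon\rceil$ and
$t=\lceil s(n+1)^{1/s}\rceil$. Then $\binom{t+s}{s}\ge(t/s)^s\ge n+1$, so the
tree is large enough. The number of set variables depends only on
$\varepsilon$, and \eqref{eq:calls} is at most
$2^{O(n^{\varepsilon/2}\lg n)}\le2^{O(n^\varepsilon)}$.
\end{proof}

\end{document}
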